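\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title[Singular sets of heat flows and partitions]{Size of the singular set for nonlocal heat flows and eigenvalue partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We estimate the free interfaces of eigenvalue partitions and of the nonlocal heat flow of Caffarelli and Lin. For any stationary partition, the interior $(n-2)$-dimensional Minkowski content of the singular set is bounded by a power of the largest eigenvalue. The constants do not depend on the number of components. For the flow, the interface has locally finite $(n-1)$-dimensional content at every time, the space-time singular set has locally finite content in parabolic codimension two, and almost all of its time slices are $(n-2)$-rectifiable. The main step is a flatness estimate whose constant does not depend on the frequency.
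\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain. Our starting point is the following problem.
\begin{enumerate}
\item[\textbf{(P)}]\emph{Divide $\Omega$ into $m$ disjoint sets $\Omega_j$ for which the sum of the first Dirichlet eigenvalues is least.}
\end{enumerate}
Let $\Sigma\subset\R^m$ be the union of the nonnegative coordinate half-axes. By \cite{CTV,CL2}, solving (P) amounts to minimizing the Dirichlet energy among maps $u\in H^1_0(\Omega,\Sigma)$ whose components have unit $L^2$ norm.

More generally, we call a nonzero locally Lipschitz map $u\in H_0^1(\Omega,\Sigma)$ a \emph{stationary partition} if $-\Delta u_j=\lambda_ju_j$ in $\{u_j>0\}$ and $u$ is critical for $\int|\nabla u|^2-\sum\lambda_ju_j^2$ under interior domain variations; see \cite{TT}. Examples are the solutions of (P), the minimal partitions of \cite{HHT}, and the nodal partitions of eigenfunctions.

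Caffarelli and Lin \cite{CL} constructed the associated heat flow from the system
\begin{equation}\label{eq:eps}
\partial_tu^\eps_j-\Delta u_j^\eps=\lambda_j^\eps(t)u_j^\eps-\partial_jF^\eps(u^\eps),\qquad F^\eps(u)=\eps^{-2}\sum_{i<j}u_i^2u_j^2,
\end{equation}
with zero boundary values and bounded initial data $g\in H_0^1(\Omega,\Sigma)$. The multipliers keep $\int(u_j^\eps)^2=c_j^2>0$ fixed. They showed that the $\lambda^\eps_j$ are bounded, that $F^\eps(u^\eps)\to0$ in $L^1_{\rm loc}$, and that a subsequence of $u^\eps$ converges strongly in $H^1_{\rm loc}$. By a \emph{suitable weak solution} we mean such a limit $u$. Its multipliers are $\lambda_j(t)=c_j^{-2}\int|\nabla u_j|^2\le c_j^{-2}\int|\nabla g|^2$. For both kinds of solution, $M\ge2$ denotes an upper bound for the $\lambda_j$.

Snelson \cite{Sn} studied the free interface $\Gamma=\{u=0\}$ of the flow with Poon's frequency function \cite{P}; see \cite{DWZ} for related systems. The vanishing order is at least $1$ on $\Gamma$, and $\Gamma$ is a regular hypersurface near points of order $1$. All other points of $\Gamma$ have order at least $1+\kappa$, where $\kappa=\kappa(n)>0$ \cite[Lemma 3.2]{Sn}. They form the \emph{singular set} $S$, whose parabolic Hausdorff dimension is at most $n$ \cite[Theorem 3.2]{Sn}. The stationary theory is in \cite{CL2,CL3,TT}, and there one can take $\kappa=1/2$ \cite{ST}. Alper \cite{Al} proved that the stationary singular set is rectifiable and has locally finite $(n-2)$-dimensional measure, using the method of Naber and Valtorta \cite{NV}; see also \cite{DMSV,De}. The structure near triple junctions is described in \cite{OV}.

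These results do not say how large $S$ can be. For linear elliptic equations, Lin \cite{Li} conjectured a bound quadratic in the frequency $N$. Finiteness was proved in \cite{HHL}, and a bound $e^{CN^2}$ in \cite{NV2}. For nodal sets, Logunov \cite{Lo} obtained a polynomial bound. A partition is not an analytic function near a junction, so complexification is not available even in Euclidean space.

Our main result, Theorem \ref{thm:poly}, is a polynomial bound in codimension two. For every stationary partition and every compact $K\subset\Omega$,
\[
|\{x:\dist(x,S\cap K)<r\}|\le C(\Omega,K)\,M^{p(n)}\,r^2\qquad(0<r<1).
\]
In particular, $\mathcal H^{n-2}(S\cap K)$ grows at most like a power of $m$ in problem (P). Our second result, Theorem \ref{thm:flow}, concerns the flow. It improves the dimension bound of \cite{Sn} to volume estimates of the optimal order, uniform in time, and gives rectifiability of the time slices. Estimates of this kind for linear parabolic equations appear in \cite{HJ,HKM}. We do not find the best exponent $p$, and for the flow we do not obtain polynomial dependence on $M$.

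The covering argument of \cite{NV} loses a constant factor whenever the frequency drops by a small fixed amount. To get a polynomial bound we may lose such a factor only when it drops by a fixed \emph{proportion}. Over that range, $L^2$ norms about nearby centers can differ by factors exponential in the frequency. We control them through the convexity of Gaussian averages with respect to their center. A Carleman estimate then shows that singular points away from the approximating planes have much smaller frequency.

Sect.~\ref{sec:freq} treats the frequency function. Sect.~\ref{sec:stop} contains a stopping-time construction, in the spirit of \cite{DS}, which rests on the discrete Reifenberg theorem of \cite{NV}. It is applied to the flow in Sect.~\ref{sec:flow} and to stationary partitions in Sect.~\ref{sec:poly}.

\section{The frequency function}\label{sec:freq}
With $f_j=\lambda_ju_j$, both kinds of solution satisfy, in distributions,
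\begin{gather}
(\partial_t-\Delta)|u|^2=2u\cdot f-2|\nabla u|^2,\label{I1}\\
\dv(2\nabla u\otimes\nabla u-|\nabla u|^2I)=2(u_t-f)\cdot\nabla u,\label{I2}\\
\partial_t|\nabla u|^2\le2\dv(u_t\cdot\nabla u)-2(u_t-f)\cdot u_t.\label{I3}
\end{gather}
For the flow, multiply \eqref{eq:eps} by $u^\eps$, $\nabla u^\eps$ and $u^\eps_t$, and let $\eps\to0$.

The first two identities say that $u_t-\Delta u=f$ may be tested against $\psi u+X\cdot\nabla u$, for smooth $\psi$ and $X$. All three relations pass to $\chi(x)u$, with $f$ replaced by $\chi f-2\nabla\chi\cdot\nabla u-u\Delta\chi$. We may therefore regard $u$ as defined for all $x\in\R^n$. The structure of $\Sigma$ will not be used again, and this is why no constant depends on $m$.

For a center $z=(x,t)$ and $s>0$, let $G(y)=(4\pi s)^{-n/2}e^{-|y-x|^2/4s}$. Integrating at time $t-s$, set
\[
H(z,s)=\int|u|^2G,\qquad D(z,s)=\int|\nabla u|^2G,\qquad N(z,s)=\frac{2sD}{H}.
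\]
The vanishing order at $z$ is $N(z,0+)$. Write $\la\varphi\ra=H^{-1}\int\varphi G$, $\la v,w\ra=\la v\cdot w\ra$ and $\|v\|^2=\la v,v\ra$. \emph{Inside these brackets and norms, and in the next formula, derivatives are taken in $\xi=(y-x)/\sqrt{2s}$.} Thus $\|u\|=1$ and $\|\nabla u\|^2=N$. Put
\[
\dot u=2s(u_t-f),\qquad E=\xi\cdot\nabla u-\dot u-Nu .
\]
On almost every time slice, \eqref{I1} and \eqref{I2} become
\begin{gather}
\la\psi|\nabla u|^2\ra+\la\nabla\psi\cdot\nabla u,u\ra=\la\psi u,Nu+E\ra,\label{S1}\\
\big\la2\partial_jX^i\,\partial_iu\cdot\partial_ju+(\xi\cdot X-\dv X)|\nabla u|^2\big\ra=2\la X\cdot\nabla u,Nu+E\ra.\label{S2}
\end{gather}
Also $2\la X\cdot\nabla u,u\ra=\la(\xi\cdot X-\dv X)|u|^2\ra$. Taking $\psi=1$ and $X=\xi$ gives
\begin{equation}\label{mom}
\la u,E\ra=0,\qquad\|\xi u\|\le\sqrt n+2\sqrt N,\qquad\||\xi|\nabla u\|\le C(1+N+\|E\|).
\end{equation}
Let $e$ be a unit vector, $\xi_e=\xi\cdot e$ and $u_e=e\cdot\nabla u$. Comparing \eqref{S1} and \eqref{S2} for $(\psi,X)=(\xi_e,e)$ and for $(\psi,X)=(|\xi|^2,\xi)$ gives
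\begin{equation}\label{mean}
\la u_e,u\ra=\la\xi_eu-2u_e,E\ra,\qquad2\la\dot u,u\ra=\la|\xi|^2u-2\xi\cdot\nabla u,E\ra.
\end{equation}

The following is Poon's formula \cite{P}, with its remainder kept.

\begin{lemma}\label{lem:mono}
Suppose that, for the centers and the range of $s$ under consideration,
\begin{equation}\label{hyp}
H>0,\qquad\|f\|\le a,\qquad as\le1.
\end{equation}
Then $\hat N=N+4as$ has a nondecreasing representative, and
\begin{gather}
s\partial_s\hat N\ge\tfrac12\|E\|^2+2as,\qquad|s\partial_s\log H-\hat N|\le6as,\label{mono}\\
|\nabla_x\log H|\le\sqrt{2N/s},\qquad|\partial_t\log H|\le C(1+N)/s.\label{lip}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{I1}, $s\partial_s\log H=N-2s\la u,f\ra$. Test \eqref{I3} with $G$ and \eqref{I2} with $\nabla G$. With $Z=u_t-(y-x)\cdot\nabla u/2s$, this gives $\partial_s(sD)\ge2s\int Z\cdot(Z-f)G$. Since $-2s(Z-f)=Nu+E$, we get $s\partial_sN\ge\|E\|^2-2s\la f,E\ra$, and \eqref{mono} follows.

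Finally, $\partial_e\log H=\sqrt{2/s}\,\la u_e,u\ra$ and $s\partial_t\log H=\la\xi\cdot\nabla u,u\ra-N+2s\la f,u\ra$.
\end{proof}

If $\hat N\le\Lambda$ and $\Lambda\ge1$, comparing $\log H(\cdot,2s)-\log H(\cdot,s)$ at two centers gives
\begin{equation}\label{cont}
\hat N(z,2s)\ge\hat N(z',s)-C\big(\sqrt{\Lambda/s}\,|x-x'|+\Lambda|t-t'|/s+as\big).
\end{equation}

\begin{lemma}\label{lem:bound}
Let $K\subset\Omega$ be compact and $t_0>0$. After a cutoff that leaves $u$ unchanged near $K$, there is $\Lambda\le C(\Omega,K,t_0)M^{p(n)}$ such that \eqref{hyp} holds with $a=2M$, and $\hat N\le\Lambda$, for all centers in $K\times[t_0,\infty)$ and all $s\le1/\Lambda$.
\end{lemma}
\begin{proof}
Normalize $\int|u|^2=1$, so that $\int|\nabla u|^2\le M$ and $H\le s^{-n/2}$. Let $d(x)=\dist(x,\partial\Omega)$. By Hardy's inequality, half of the mass lies in $\{d\ge4d_0\}\supset K$, where $d_0=M^{-1/2}/C$. Cut off in $\{d<d_0\}$. If $d(x)\ge2d_0$, then
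\[
\int|f|^2G\le2M^2H+CM^2s^{-n/2}e^{-d(x)^2/16s}.
\]

Fix $t$ and a large constant $A=A(n)$. For $L\ge L_0=CM$ let $s_L(x)=d(x)^2/AL$, and call $x$ \emph{$L$-good} if $H(x,t,s_L)\ge e^{-L}$. For $s\le2s_L$, \eqref{hyp} holds as long as $H\ge e^{-ALs_L/64s}$.

Let $x$ be $L$-good. By \eqref{mono}, $e^{-2L}\le H\le e^L$ on $[s_L,2s_L]$, so $\hat N(s_L)\le CL$. Continuing downward in $s$, we get $H\ge e^{-2L}(s/s_L)^{CL}$. For large $A$ this exceeds the threshold above, so \eqref{hyp} and $\hat N\le CL$ persist for all $s\le s_L$.

The Cauchy--Schwarz inequality gives $H(x,t,s)^2\le s^{-n/2}e^{|x-x'|^2/2s}H(x',t,s)$. Hence, for a large $B=B(n)$, every $x'$ with $d(x')\ge2d_0$ and $|x'-x|\le d(x)/B$ is $BL$-good.

Integrating $H(x,t,d_0^2/AL_0)$ in $x$, we find a point with $d\ge3d_0$ that is $L$-good for some $L\le CM^2$. It can be joined to any point of $K$ in at most $C(n)\log M+C(\Omega,K)$ steps of the above kind.
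\end{proof}

The next lemma excludes static one-dimensional profiles, uniformly in $N$.

\begin{lemma}\label{lem:nd}
There is $\eps_0=\eps_0(n,\kappa)>0$ with the following property. Let $N\ge1+\kappa/2$, and let $\nabla'$ be the gradient along a hyperplane. Then the inequalities $\|E\|+\|\dot u\|\le\eps_0N$ and $\|\nabla'u\|\le\eps_0\sqrt N$ cannot both hold.
\end{lemma}
\begin{proof}
Suppose they do, and let $e$ be normal to the hyperplane. Let $\varphi$ be a standard cutoff, equal to $1$ for $|\xi|\le Q\sqrt N$ and to $0$ for $|\xi|\ge2Q\sqrt N$. Use \eqref{S2} with $X=\varphi\xi_ee$, writing $Nu+E=\xi_eu_e+\xi'\cdot\nabla'u-\dot u$. The terms containing $\nabla\varphi$ are $O(N/Q^2)$ by \eqref{mom}, so
\[
\la\varphi\xi_e^2|u_e|^2\ra\le N+CQ^2\eps_0N^2+CN/Q^2.
\]
The same expression for $Nu$, together with \eqref{mom}, gives $\|\sqrt\varphi\,\xi_eu_e\|\ge N(1-C/Q^2-CQ\eps_0)$. Choosing $Q$ large and then $\eps_0$ small contradicts $N\ge1+\kappa/2$.
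\end{proof}

\section{A stopping-time construction}\label{sec:stop}
The remaining estimates are local. By adding dummy variables we may assume $n\ge3$. We treat three settings together.
\begin{enumerate}
\item[(I)] $Z=\Gamma_t\subset\R^n$ is a time slice of $\Gamma$, and $k=d=n-1$.
\item[(II)] $Z=S\subset\R^{n+1}$, $k=n-2$ and $d=n$.
\item[(III)] $u$ is stationary, $Z=S\subset\R^n$, and $k=d=n-2$.
\end{enumerate}
Let $|(x,t)|_r^2=|x|^2/r^2+t^2/r^4$, omitting $t$ in (I) and (III), and let $\dist_r$ be the corresponding distance. The sets $B(z,r)=\{|\cdot-z|_r<1\}$ are the balls of a metric, which in (II) is equivalent to the parabolic one. A \emph{plane} is an affine $k$-plane in (I) and (III), and an affine $(k+1)$-plane in (II).

The parameters $T,\theta,\delta_2,\delta_1,\delta_0,\delta,\eta$ are chosen in this order. The first is large and the others are small. We put $q=10T$, and call the numbers $1,q^{-1},q^{-2},\dots$ \emph{scales}. Unless otherwise stated, $C$ may depend on $n,\kappa,T,\theta$, but not on the later parameters.

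We are given a Borel set $X\subset Z\cap B(0,\frac12)$, a measure $\mu$ on $X$, and a number $\eps\ge0$. We are also given a rule that declares some points of $X$ \emph{tight at $r$}. Tightness at $r$ must imply $r\ge\eps/\delta$ and tightness at all larger radii. With $m_0=m_0(n)>0$, we assume that for all $z$ and all $\eps\le r\le1$,
\begin{equation}\label{mu}
\begin{gathered}
\mu(X)\ge m_0,\qquad\mu(B(z,r))\le r^d,\\
\mu\{z'\in B(z,r):z'\text{ is not tight at }r\}\le\eta r^d.
\end{gathered}
\end{equation}

Starting from $Y_q^*=X$, we define sets $Y^*_r\subset Y_r\subset Y^*_{qr}$ for each scale $r$. Let
\[
Y_r=\{z\in Y_{qr}^*:\mu(B(z,r))\ge\theta r^d\},
\]
and let $\mathcal N_r$ be a maximal $r$-separated subset of $Y_r$. For $z\in Y_r$, the points of $B(z,r)$ tight at $r$ have mass at least $\theta r^d/2$. In particular, if $\eps>0$ then $Y_r$ becomes empty before $r$ falls below $\eps$. Our first hypothesis is flatness.
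\begin{enumerate}
\item[\textbf{(F)}] For each $c\in\mathcal N_r$ there is a plane $\Pi_c$, parallel to the time axis in (II), such that $\dist_r(z,\Pi_c)\le\delta_0$ for all $z\in B(c,r/\delta_0)$ tight at $r$.
\end{enumerate}

Call $c\in\mathcal N_r$ \emph{rich} if every point of $\Pi_c\cap B(c,Tr)$ is within distance $r$ of $Y_r$. In that case take a regular simplex in $\Pi_c$, of radius $T/2$ for $|\cdot|_r$, centered at the projection of $c$. For each vertex choose $z\in Y_r$ within distance $r$ of it. Replace the vertex by a tight point of $B(z,r)$ at which $\gamma(\cdot,r)^2+\gamma(\cdot,qr)^2$ is at most its $\mu$-mean over the tight points of that ball. Here $\gamma$ is the function in (J) below, and it is zero at radii above $1$. The new vertices form a simplex $\Delta_c$, and we let $L_c$ be its plane. If $c$ is not rich, let $L_c=\Pi_c$.

For $z\in Y_r$ put
\[
b(z,r)=\max\{\dist_r(z,L_c):c\in\mathcal N_r\cap B(z,5r)\}.
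\]
We say that $z$ is \emph{lost} at $r$ if $b(z,r)>\delta_1$. By (F), such a point is not tight at $r$. Finally, $Y_r^*$ consists of the $z\in Y_r$ that are not lost and satisfy $\sum_{r'>r}b(z,r')^2\le\delta_2$.

Some notation is needed for the other hypotheses. Call $z$ \emph{nearly tight at $r$} if $B(z,\delta_1r)$ contains a point tight at $r$. Given $z\in Y_r$ and $c_0\in\mathcal N_r\cap B(z,5r)$, let $r_j=q^jr$, and choose $c_j\in\mathcal N_{r_j}\cap B(z,r_j)$ for $j\ge1$. Let $j_*\ge0$ be the first $j$ for which $r_j>1$ or $c_j$ is not rich. For $j<j_*$, let $X_j$ consist of $z$, the vertices of $\Delta_{c_j}$ and, if $j\ge1$, the vertices of $\Delta_{c_{j-1}}$.
\begin{enumerate}
\item[\textbf{(J)}] For each $z\in X$, the sum of $\gamma(z,r)^2$ over the scales at which $z$ is nearly tight is at most $C\delta_1$. If $z\in Y_r$ is nearly tight at $r$, then $\dist_r(z,L_{c_0})\le C\Upsilon$, where
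\[
\Upsilon^2=\sum_{j<j_*}q^{-j/4}\sum_{y\in X_j}\gamma(y,r_j)^2+\delta_1r^{2/3}+q^{-j_*}.
\]
\item[\textbf{(L)}] The lost points, over all scales, have mass at most $m_0/4$.
\end{enumerate}

For a measure $\nu$ on $\R^n$, let $\beta_\nu(x,\ell)^2=\inf_L\ell^{-k-2}\int_{B(x,\ell)}\dist(\cdot,L)^2d\nu$, where $L$ ranges over affine $k$-planes. We use \cite[Theorem 3.4]{NV}. It provides dimensional constants $\delta_*,D_*$ with the following property. Suppose that the balls $B(x_i,\rho_i)\subset B(0,2)$ are disjoint, that $\nu=\sum\rho_i^k\delta_{x_i}$, and that
\[
\int_{B(x,r)}\int_0^r\beta_\nu(y,\ell)^2\,\frac{d\ell}\ell\,d\nu(y)\le\delta_*r^k
\]
for all balls $B(x,r)\subset B(0,2)$. Then $\nu(B(0,1))\le D_*$.

\begin{lemma}\label{lem:reif}
There is $\delta_R=\delta_R(n)>0$ with the following property. Let $B(x_i,\rho_i)\subset B(0,1)\subset\R^n$ be finitely many disjoint balls. Suppose that for each $j$ and each dyadic $\ell\in[\rho_j,16]$ there is a $k$-plane $L$ such that $\dist(x_i,L)\le b_i(\ell)\ell$ whenever $|x_i-x_j|<\ell$. If $\sum_{\ell\ge\rho_i}b_i(\ell)^2\le\delta_R$ for all $i$, then $\sum\rho_i^k\le C(n)$.
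\end{lemma}
\begin{proof}
We add the balls one at a time, and show that $\nu(B(x_j,\ell))\le D_*\ell^k$ for $\ell\ge\rho_j$. After one addition this holds with $D'=2^kD_*+1$ in place of $D_*$. Now $\beta_\nu(x_j,\ell)=0$ for $\ell<\rho_j$, and for larger dyadic $\ell$,
\[
\beta_\nu(x_j,\ell)^2\le\ell^{-k}\sum_{|x_i-x_j|<\ell}\rho_i^kb_i(\ell)^2.
\]
Summing first in $j$, we bound the double integral above by $CD'^2\delta_Rr^k$. The cited theorem, rescaled, restores the constant $D_*$.
\end{proof}

We will use the following \emph{spanning property}. If $c\in\mathcal N_r$, the spatial projection of a subset of $B(c,r)$ of mass at least $\theta r^d/4$ does not lie within $r/C$ of a $(k-1)$-plane. Indeed, a tube of width $\rho r$ is covered by $C(n)\rho^{1-d}$ balls of radius $\rho r$, and so has mass at most $C(n)\rho r^d$.

Call $c\in\mathcal N_r$ \emph{deficient} if some point of $\Pi_c\cap B(c,Tr)$ has distance at least $r/2q$ from $Y_{r/q}$. A center that is not rich is deficient.

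\begin{lemma}\label{lem:carl}
Assume \textup{(F)}. Then $\mu\big(\bigcup_r(Y^*_{qr}\setminus Y_r)\big)\le m_0/4$, and
\begin{equation}\label{carl}
\sum_r\#\{c\in\mathcal N_r:c\text{ is deficient}\}\,r^d\le C.
\end{equation}
\end{lemma}
\begin{proof}
Call a pair $(\zeta,r)$ admissible, with parent $c\in\mathcal N_r$, if $\zeta\in B(c,Tr)$ and $\dist_r(\zeta,\Pi_c)\le2\delta_1$. We claim that admissible pairs for which the balls $B(\zeta_i,r_i/q^2)$ are disjoint satisfy $\sum r_i^d\le C_0$, with $C_0$ independent of $\theta$.

Let $r'>r$ and $c'\in\mathcal N_{r'}\cap B(c,5r')$. The points of $B(c,r)$ tight at $r$ are close to both $\Pi_c$ and $\Pi_{c'}$. By the spanning property, $\dist_{r'}(\zeta,L_{c'})\le C\delta_1$. Hence
\begin{equation}\label{adm}
\dist_{r'}(\zeta,L_{c'})\le b(c,r')+C\min(\delta_1,r/r').
\end{equation}
The squares of the right side sum over $r'>r$ to at most $2\delta_2+C\delta_1$.

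In (I) and (III), split the family into boundedly many parts of small diameter; there are only boundedly many large balls. For a radius $\ell$, take $r'\in[q^5\ell,q^6\ell)$. The parents of all $\zeta_i\in B(\zeta_j,\ell)$ lie within $5r'$ of a single $c'\in\mathcal N_{r'}$. So \eqref{adm} and Lemma \ref{lem:reif} prove the claim.

In (II), write $\zeta_i=(x_i,t_i)$ and $\rho_i=r_i/2q^2$. For fixed $t$, the balls $B(x_i,\rho_i)$ with $|t-t_i|<\rho_i^2$ are disjoint. The points $(x_i,t)$ also satisfy \eqref{adm}, and the planes $L_{c'}$ are nearly parallel to the time axis. Applying Lemma \ref{lem:reif} to their slices bounds $\sum\rho_i^k$ over these indices. Integration in $t$ proves the claim.

If $z\in Y_{qr}^*\setminus Y_r$, then $r<1$, the pair $(z,qr)$ is admissible, and $\mu(B(z,r))<\theta r^d$. By Vitali's lemma these points have mass at most $C_0\theta$. We choose $\theta=m_0/4C_0$.

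The point witnessing the deficiency of $c$ also gives an admissible pair. The corresponding balls have bounded overlap at each scale. If $r'\le r/q^3$, a witness at scale $r'$ is within $Tr'$ of $Y_{r/q}$, so its ball misses those at scale $r$. The balls therefore split into boundedly many disjoint families, and \eqref{carl} follows.
\end{proof}

\begin{lemma}\label{lem:stop}
If \textup{(F)}, \textup{(J)} and \textup{(L)} hold, then $\mu(\bigcap_rY_r^*)\ge m_0/4$. In particular, $\eps=0$.
\end{lemma}
\begin{proof}
It suffices to show that $\sum_r\int_{Y_r^*}b(z,r)^2d\mu\le C\delta_1$. Then the condition involving $\delta_2$ removes mass at most $C\delta_1/\delta_2\le m_0/4$.

A point $z$ is nearly tight at all but the last $C\log(1/\delta_1)$ scales for which $z\in Y_r^*$. These last scales contribute at most $C\delta_1^2\log(1/\delta_1)$. At the other scales we use (J). Since $b\le\delta_1$, the term $q^{-j_*}$ may be replaced by $\delta_1q^{-j_*/2}$, and by \eqref{carl} its total contribution is at most $C\delta_1$. By the choice of the vertices, their terms are bounded by $C$ times the integral of $\sum_r\gamma^2$ over the tight points. This integral, and the terms belonging to $z$ itself, are at most $C\delta_1$.
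\end{proof}

The lemma will be applied as follows. Let $X$ be a finite $\eps$-separated set, and let
\begin{equation}\label{extremal}
\mathcal M=\sup_{z,\ r\ge\eps}(\eps/r)^d\,\#(X\cap B(z,r)).
\end{equation}
Restrict $X$ to a ball that attains half of the supremum, and dilate this ball to $B(0,\frac12)$. Give each point the mass $\eps^d/\mathcal M$, with the dilated $\eps$. Then the first two conditions in \eqref{mu} hold. If a large value of $\mathcal M$ implies the remaining hypotheses, Lemma \ref{lem:stop} bounds $\mathcal M$.

\section{The free interface of the flow}\label{sec:flow}
In this section we are in setting (I) or (II). We assume \eqref{hyp} and $\hat N\le\Lambda$ for all centers involved, and \emph{constants may depend on $\Lambda$}. We work at scales where $as\le\min(\kappa,1)/8$. Thus $N\ge1/2$ on $\Gamma$ and $N\ge1+\kappa/2$ on $S$.

Fix a center $z=(x,t)$ and a slice $t-s$. For a radius $Q$, define a seminorm on $\R^{n+1}$ by
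\[
[y,\tau]=\inf_{\lambda\in\R}\big\|(y\cdot\nabla u+\tau\dot u-\lambda u)1_{|\xi|<Q}\big\|.
\]
Let $z',z''$ be centers whose distances in time from this slice are comparable to $s$, and whose distances in space from $x$ are $O(\sqrt s)$. One of them may be $z$. By \eqref{mono} and \eqref{lip}, their normalized Gaussian weights on the slice are comparable to that of $z$ on $\{|\xi|<Q\}$. Subtracting the definitions of $E_{z'}$ and $E_{z''}$ gives
\begin{equation}\label{split}
\Big[\frac{x'-x''}{\sqrt{2s}},\frac{t'-t''}s\Big]\le C\big(\|E_{z'}\|+\|E_{z''}\|\big).
\end{equation}
Each norm is taken at its own center, and $C$ depends on $Q$ and on the comparability constants.

\begin{lemma}\label{lem:orth}
For every $\eps'>0$, if $Q$ is large and $\|E\|$ is small, then
\begin{equation}\label{orth}
\|y\cdot\nabla u\|+|\tau|\,\|\dot u\|\le2[y,\tau]+\eps'|(y,\tau)|.
\end{equation}
Consequently, there are $Q$ and $\eps_1>0$ with the following property. If $z\in Z$ and $\|E\|\le\eps_1$, then every $n$-dimensional subspace contains a unit vector with $[y,\tau]\ge\eps_1$. In setting \textup{(I)} the subspace is $\R^n\times\{0\}$.
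\end{lemma}
\begin{proof}
Comparison with the center $(x,t+s)$ gives $\la e^{|\xi|^2/4}(|u|^2+|\nabla u|^2)\ra\le C$. Hence $u$, $\nabla u$ and $\dot u$ have small norms on $\{|\xi|\ge Q\}$.

By \eqref{mean}, $\la u_e,u\ra$ and $\la\dot u,u\ra$ are $O(\|E\|)$. So are $\la\xi_e|u|^2\ra$ and, by \eqref{S1}, $\la\xi_e|\nabla u|^2\ra$. Now take $X=|\xi|^2e-\xi_e\xi$ in \eqref{S2}. Since $\xi\cdot X=0$ and $\dv X=(1-n)\xi_e$, we get $\la u_e,\xi\cdot\nabla u\ra=O(\|E\|)$, and therefore $\la u_e,\dot u\ra=O(\|E\|)$. These orthogonality relations give \eqref{orth}.

In (I), the last assertion follows from $\|\nabla u\|^2\ge1/2$. In (II), suppose the seminorm is small on the subspace. The subspace contains a spatial hyperplane, along which $\|\nabla'u\|$ is small. Let $(y,\tau)$ be a unit vector of the subspace orthogonal to that hyperplane. Since $\|\nabla u\|\ge1$, \eqref{orth} shows first that $y$ is small and then that $\|\dot u\|$ is small. This contradicts Lemma \ref{lem:nd}.
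\end{proof}

\begin{lemma}\label{lem:flowhyp}
Suppose that $\hat N(z,1/\delta)\le\lambda$ on $X$. Declare $z$ tight at $r$ if $r\ge\eps/\delta^2$ and $\hat N(z,\delta r^2)\ge\lambda-\delta$. Then \eqref{mu} implies \textup{(F)}, \textup{(J)} and \textup{(L)}.
\end{lemma}
\begin{proof}
By \eqref{mono} and Chebyshev's inequality, boundedly many centers have a common slice on which each $\|E\|^2$ is controlled by the corresponding increment of $\hat N$. We always use such a slice.

(F). Take a tight base point in $B(c,r)$, and $s$ comparable to $(4r/\delta_0)^2$. By \eqref{split} and \eqref{orth}, the difference $(y,\tau)$ of two tight points of $B(c,r/\delta_0)$ satisfies
\[
r^{-1}\|y\cdot\nabla u\|+r^{-2}|\tau|\,\|\dot u\|=o(1)\qquad\text{as }\delta\to0.
\]
Since $\|\nabla u\|^2\ge1/2$, the spatial projections of the tight points lie within $o(1)r$ of a hyperplane. This settles (I).

In (II), the part of $B(c,r)$ that lies within $\rho r$ of a hyperplane and in a time interval of length $\rho^2r^2$ has mass at most $C\rho r^n$. So two tight points have $|\tau|\ge r^2/C$, which gives $\|\dot u\|=o(1)$. If (F) failed, $\|\nabla'u\|$ would be $o(1)$ along a hyperplane. This contradicts Lemma \ref{lem:nd}.

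(J). Put $\gamma(z,r)^2=\hat N(z,10T^2r^2)-\hat N(z,r^2)$. The existence of a tight point forces $a\le\delta^2$, so the bound on $\sum\gamma^2$ follows from \eqref{cont}. For the second assertion we may assume that $\Upsilon$ is small, so that $c_0$ is rich. Take the base point $z$ and $s\in[2T^2r^2,4T^2r^2]$. Let $\beta=\dist_r(z,L_{c_0})>0$. The vectors from $z$ to the vertices of $\Delta_{c_0}$, scaled as in \eqref{split}, span an $n$-dimensional subspace. Its unit vectors are combinations of them with coefficients at most $C/\beta$. By \eqref{split} and Lemma \ref{lem:orth}, $\eps_1\le C\Upsilon/\beta$.

(L). We claim that $\dist_r(z,L_c)\le\delta_1$ for every $z\in X\cap B(c,5r)$ when $c$ is rich. Suppose not. Richness provides tight points, all later than $z$ by at least $r^2$, that form a simplex of bounded shape and size for $|\cdot|_r$. Its plane $L'$ is $C\delta_0$-close to $\Pi_c$ near $c$.

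Since $0\le\hat N\le\Lambda$, there is $s_1\in[r^2/C(\delta_1),r^2]$ with $\hat N(z,s_1)-\hat N(z,s_1/2)\le\delta_1^4$. Take the base point $z$ and $s\in[s_1/2,s_1]$. By \eqref{split}, the seminorm is $o(1)$ on unit vectors parallel to $L'$, as $\delta\to0$.

Consider the shortest spatial vector from $z$ to $L'$, scaled as in \eqref{split}. Its length is at least $\delta_1/4$, and it is nearly orthogonal to $L'$. It is an affine combination of the vectors from $z$ to the tight points. In that combination $E_z$ has coefficient one and keeps its own weight, so the seminorm of the vector is at most $C\delta_1^2+o(1)$. This contradicts Lemma \ref{lem:orth}.

Thus every lost point is a non-tight point near a deficient center. By \eqref{mu} and \eqref{carl}, the lost mass is at most $C\eta$.
\end{proof}

\begin{lemma}\label{lem:count}
Assume \eqref{hyp} and $\hat N\le\Lambda$ for centers in $B(z_0,2r)\subset\R^{n+1}$ and $s\le r^2$. Then for $\eps\le r$, an $\eps$-separated subset of $Z\cap B(z_0,r)$ has at most $C(n,\kappa,\Lambda)(r/\eps)^d$ points.
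\end{lemma}
\begin{proof}
Consider the $\eps$-separated sets $X\subset Z\cap B(z_0,r)$ that lie in a ball of radius $\varrho\in[\eps,\delta r]$ and satisfy $\hat N(\cdot,4\varrho^2/\delta)\le\lambda$ on $X$. Let $\mathcal C(\lambda)$ be the supremum of $(\eps/\varrho)^d\#X$. It is zero for $\lambda<1$.

Normalize $X$ as in \eqref{extremal}. Covering a ball of radius $r'$ by balls of radius $\delta^2r'$, we see that its non-tight points have mass at most $C(\delta)(1+\mathcal C(\lambda-\delta))r'^d/\mathcal M$. By Lemmas \ref{lem:flowhyp} and \ref{lem:stop}, the coefficient of $r'^d$ here exceeds $\eta$. Hence
\[
\mathcal C(\lambda)\le C(\delta)\eta^{-1}(1+\mathcal C(\lambda-\delta)),
\]
and finitely many steps bound $\mathcal C(\Lambda)$.
\end{proof}

\begin{theorem}\label{thm:flow}
Let $u$ be a suitable weak solution, $K\subset\Omega$ compact and $t_0>0$. There is $C=C(\Omega,K,t_0,M)$ such that, for all $t\ge t_0$ and $0<r<1$,
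\begin{gather*}
|\{x\in\R^n:\dist(x,\Gamma_t\cap K)<r\}|\le Cr,\\
|\{z\in\R^{n+1}:d_P(z,S\cap(K\times[t,t+1]))<r\}|\le Cr^2,
\end{gather*}
where $d_P$ is the parabolic distance. In particular, $\int_t^{t+1}\mathcal H^{n-2}(S_\tau\cap K)\,d\tau\le C$. The set $\Gamma_t$ is countably $(n-1)$-rectifiable for every $t>0$, and $S_t$ is countably $(n-2)$-rectifiable for almost every $t$.
\end{theorem}
\begin{proof}
The volume bounds follow from Lemmas \ref{lem:bound} and \ref{lem:count}. The integral bound follows from them by Fubini's theorem and Fatou's lemma.

Let $\mathcal P$ be the $d$-dimensional Hausdorff measure of our metric. It is locally finite on $Z$. By Egorov's theorem and the density theorems, every Borel subset of $Z$ of positive measure contains a set $X$ with the following properties after a dilation. All points of $X$ are tight at all radii, with a common $\lambda$, and a dimensional multiple of $\mathcal P|_X$ satisfies \eqref{mu} with $\eps=0$. By Lemma \ref{lem:stop}, countably many sets $Y=\bigcap_rY_r^*$ cover $Z$ up to a $\mathcal P$-null set. In (II), almost all slices of that null set are $\mathcal H^k$-null.

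A slice of $Y$ of finite $\mathcal H^k$ measure is covered, up to a null set, by countably many sets $F$ with $\mathcal H^k(F\cap B(x,r))\le C_Fr^k$. Let $\nu=\mathcal H^k|_F$. Since $\sum_rb^2\le\delta_2$ on $Y$, the computation in Lemma \ref{lem:reif} shows that $\int_0^1\beta_\nu(x,\ell)^2d\ell/\ell$ is finite for $\nu$-almost every $x$. By the theorem of Azzam and Tolsa \cite{AT}, a set of finite $\mathcal H^k$ measure with this property is rectifiable.
\end{proof}

\section{A polynomial bound for stationary partitions}\label{sec:poly}
We turn to setting (III). \emph{From now on, no constant depends on $\Lambda$.} Say that $B(x,r)$ has \emph{level $\Lambda$} if the following hold with $R=4r/\delta$:
\begin{itemize}
\item $|f|\le a|u|$ in $B(x,R)$, and $aR^2\le1$;
\item \eqref{hyp} holds and $\hat N\le\Lambda$, for centers in $B(x,R)$ and $s\le R^2/\Lambda$.
\end{itemize}
We take $\Lambda\ge\Lambda_1$, where $\Lambda_1$ is large and is chosen after $\delta$. Define
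\begin{gather*}
h(x,R)=\Lambda^{-1}\log H(x,R^2/\Lambda),\qquad\nu(x,R)=\Lambda^{-1}\hat N(x,R^2/\Lambda),\\
w(x;R_1,R_2)=\nu(x,R_2)-\nu(x,R_1).
\end{gather*}
For a subset of a ball of level $\Lambda$, normalized as in \eqref{extremal}, we have $\nu\le1$ for $|x|,R\le1/\delta$. All centers and radii below lie in this range. We declare $x$ \emph{tight at $r$} if $r\ge\eps/\delta^5$ and $\nu(x,\delta r)\ge1-\delta$.

By \eqref{lip} and H\"older's inequality,
\begin{equation}\label{cvx}
|\nabla_xh|\le2/R,\qquad x\mapsto h(x,R)+|x-x_0|^2/4R^2\ \text{ is convex.}
\end{equation}
By \eqref{mono}, $R\partial_Rh$ equals $2\nu$ up to an error that is $O(R^2)$ in $R$ and is at most $Cw(x;R/2,R)$, for any $x$. So on $[R/2,QR]$, with $Q\ge4$, the difference $h(y,\cdot)-h(x,\cdot)$ is convex in the logarithm of the radius, up to an error $Cw(x;R/2,QR)\log Q$. Extrapolating from $QR/2$ and $QR$, we get for $R'\in[R/2,2R]$
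\begin{equation}\label{win}
h(x,R')-h(y,R')\le C\log Q\Big(\max_{[QR/2,\,QR]}|h(x,\cdot)-h(y,\cdot)|+w(x;R/2,QR)\Big).
\end{equation}

The first lemma replaces \eqref{split}.

\begin{lemma}\label{lem:lin}
For each $\alpha\in(0,1)$ there is $\eta_1>0$ such that the following cannot all hold for one value of $s$.
\begin{enumerate}
\item[(a)] $N(x,s)\ge\Lambda/4$, the point $x=\sum\alpha_jx_j$ is a convex combination with $\alpha_j\ge\alpha$, and
\[
\sum\alpha_j\big(\log H(x_j,s)-\log H(x,s)+|x_j-x|^2/4s\big)\le1/\alpha.
\]
\item[(b)] The vectors $v_i=\sum_j\beta_{ij}(x_j-x)$, $1\le i\le n-1$, are nonzero and orthogonal, and $|\beta_{ij}|\le1/\alpha$. Also $\|E\|^2\le V\le\Lambda$ at $x$ and at each $x_j$ that occurs in some $v_i$.
\item[(c)] $Vs\le\eta_1\Lambda|v_i|^2$ for all $i$.
\item[(d)] $\la u_e,u\ra^2\le\eta_1\Lambda$ at $x$, for each $e=v_i/|v_i|$.
\end{enumerate}
Condition \textup{(d)} is automatic if $V\le\eta_1/C$.
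\end{lemma}
\begin{proof}
Let $\omega_j$ be the ratio of the weight $G/H$ at $x_j$ to that at $x$. By (a), $\prod\omega_j^{\alpha_j}\ge e^{-1/\alpha}$ everywhere. So outside $\mathcal A=\{\min\omega_j\ge\vartheta\}$ we have $\max\omega_j\ge e^{-1/\alpha}\vartheta^{-\alpha}$, for small $\vartheta$. Since $\la\omega_j(|u|^2+|\nabla u|^2/\Lambda)\ra\le2$, the functions $u$ and $\nabla u/\sqrt\Lambda$ have norm at most $C(\alpha)\vartheta^{\alpha/2}$ outside $\mathcal A$.

The function $E_x-E_{x_j}$ equals $(x_j-x)\cdot\nabla_\xi u/\sqrt{2s}$ plus a multiple of $u$. By (b) and (c), for each $e=v_i/|v_i|$ there is $\lambda$ with
\[
\|(u_e-\lambda u)1_{\mathcal A}\|\le C(\alpha)\sqrt{\eta_1\Lambda/\vartheta}.
\]
Choose $\vartheta$ small and then $\eta_1$ small. Then $|\lambda|\le3\sqrt\Lambda$, so $\|u_e-\lambda u\|/\sqrt\Lambda$ is small. By (d), so is $\|u_e\|/\sqrt\Lambda$. Since $\|\dot u\|\le2$ and $\|E\|\le\sqrt\Lambda$, this contradicts Lemma \ref{lem:nd}. The last assertion follows from \eqref{mom} and \eqref{mean}.
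\end{proof}

Convexity produces this configuration inside any cube on which $h$ is nearly constant.

\begin{lemma}\label{lem:cube}
There is $\eta_0>0$ with the following property. Suppose that $1/\Lambda\le\ell\le\eta_0$, $\nu(x,R/2)\ge1/2$ and $w(x;R/2,2R)\le\eta_0\ell$. Then there is no $(n-1)$-dimensional cube of side $\ell R$ on which
\[
|h(\cdot,R')-h(x,R')|\le\eta_0\ell\qquad\text{for all }R'\in[R/2,2R].
\]
\end{lemma}
\begin{proof}
Suppose there is one, with center $y_0$ and edge vectors $v_i'$. Let $s_0=R^2/\Lambda$. For $y$ in the cube, $\log H(y,\cdot)$ is within $C\eta_0\ell\Lambda$ of an affine function of $\log s$ on $[s_0/4,4s_0]$. By \eqref{mono}, $N(y,s)\ge\Lambda/4$ on $[s_0/2,2s_0]$, and $\int_{s_0/2}^{2s_0}\|E_y\|^2ds/s\le C\eta_0\ell\Lambda$.

The function $\Phi(y)=\log H(y,s)+|y-y_0|^2/4s$ is convex, and its oscillation on the cube is at most $C\eta_0\ell\Lambda$. Put $\lambda=(36\ell\Lambda)^{-1/2}$ and $v_i=\lambda v_i'$. On the middle third of the cube, the derivatives of $\Phi$ along the cube are at most $C\eta_0\Lambda/R$. Over the same set, the mean of the nonnegative quantity
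\[
\Phi(y+v_i)+\Phi(y-v_i)-2\Phi(y)
\]
is at most $C\lambda^2\eta_0\ell\Lambda\le C\eta_0$.

By Chebyshev's inequality we can choose $y$ and $s$ so that these second differences are at most $1$, and $\|E\|^2\le V=C\eta_0\ell\Lambda$ at $y$ and at all $y\pm v_i$. Then $Vs/|v_i|^2\le C\eta_0\Lambda$. Also $|\la u_e,u\ra|=\sqrt{s/2}\,|\partial_e\log H|\le C\eta_0\sqrt\Lambda$ along the cube. This contradicts Lemma \ref{lem:lin} at $y$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\beta$ be small and $r\beta^{-8}\le1/\delta$. Let $Y$ have diameter at most $r$, and suppose that $\nu(y,r/2)\ge1/2$ and $w(y;r/2,r\beta^{-8})\le\beta^8$ for all $y\in Y$. Then $Y$ lies within $\beta r$ of a plane. In particular, \textup{(F)} holds.
\end{lemma}
\begin{proof}
Suppose not. Choose $y_0,\dots,y_{n-1}\in Y$ successively, each nearly as far as possible from the affine hull of the previous ones. Their convex hull contains an $(n-1)$-cube of side $\beta r/C_1$.

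If $\beta^3\ge C_1/\Lambda$, take $R=r/\beta^2$. By \eqref{win} with $Q=\beta^{-5}$ and \eqref{cvx}, we have $h(y_i,R')-h(y,R')\le\beta^6$ for every $y$ in the hull. By convexity, $h(y,R')\le\max_ih(y_i,R')+C\beta^4$. This contradicts Lemma \ref{lem:cube} with $\ell=\beta^3/C_1$.

If $\beta^3<C_1/\Lambda$, apply Lemma \ref{lem:lin} at $y_0$, with the centers $y_i$ and $2y_0-y_i$, and a suitable $s\in[\Lambda r^2,2\Lambda r^2]$. Condition (a) follows from \eqref{lip}. We can take $V=C\Lambda\beta^8\le C\beta^5$ and $|v_i|=\beta r/C_1$, so (c) and (d) hold as well. This is again a contradiction.
\end{proof}

The next estimate is the main step.

\begin{lemma}\label{lem:J}
Hypothesis \textup{(J)} holds, with constants independent of $\Lambda$.
\end{lemma}
\begin{proof}
Let $Q=q^l$, where the integer $l$ is fixed below. The letter $A$ ranges over $1,q,q^2,\dots$, and $A_*$ is the largest such number with $A_*^2\le\Lambda$. Let $w_A(y,r)=w(y;Ar/2,QAr)$ if $Ar\le\delta^{-1/2}$, and $w_A(y,r)=0$ otherwise. Define
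\[
\gamma(y,r)^2=w_{A_*}(y,r)+\sum_{A:\ A^2w_A\ge1}A^{-1}w_A(y,r)^{1/2}.
\]
When we sum over $r$, the terms of the last sum with a fixed product $Ar$ form a geometric series bounded by $2w_A$. If $y$ is nearly tight at $r$, then $\nu(y,r/2)\ge1-C\delta_1$ by \eqref{cont}. This proves the first part of (J).

For the second part, write $x$ for the point $z$, and assume as we may that $\Upsilon<1$. Take the largest $A\le\min(1/\Upsilon,A_*)$. Let $J$ be the first $j$ with $j=j_*$ or $Ar_j>\delta^{-1/2}$. Since $\sqrt\delta\,r\le\Upsilon^3$, we have $q^{-J}\le\Upsilon^2\le A^{-2}$, and $J\ge1$. For $j<J$ put
\begin{gather*}
e_j=\frac1A+A\max_{y\in X_j}w_A(y,r_j),\qquad\beta_j=\max_{y\in X_j}\frac{\dist(y,L_{c_j})}{r_j},\\
g_j=A\max\{|h(y,R')-h(x,R')|:y\in X_j,\ Ar_j/2\le R'\le2Ar_j\}.
\end{gather*}
By \eqref{cvx}, $g_j\le C$. If $A^2w_A(y,r_j)>q^{j/2}$ for some $y\in X_j$, then $q^{-j/4}\gamma(y,r_j)^2>A^{-2}\ge\Upsilon^2$, which is impossible. Hence
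\begin{equation}\label{ej}
e_j\le2q^{j/2}/A.
\end{equation}

\emph{Step 1: $\beta_j\le C(g_j+e_j)$, with $C$ independent of $l$.} Let $y\in X_j$ be at distance $\rho>0$ from $L_{c_j}$, and let $R=Ar_j$. Since $T$ is large, the projection of $y$ has barycentric coordinates at least $1/2n$ in $\Delta_{c_j}$. So the simplex with base $\Delta_{c_j}$ and apex $y$ contains an $(n-1)$-cube of side $\ell R=\rho/C$ within distance $\rho$ of $y$. On this cube, \eqref{win} and convexity give, for $4\le Q_0\le Q$,
\[
-C\log Q_0\Big(\frac\ell{Q_0}+\frac{e_j}A\Big)\le h(\cdot,R')-h(y,R')\le\frac{C(g_j+e_j)}A.
\]
Fix $Q_0$ with $C\log Q_0/Q_0\le\eta_0/2$, and require $Q\ge Q_0$. Suppose that $\rho/r_j$ exceeds a large multiple of $g_j+e_j$. Then $\ell\ge A^{-2}\ge1/\Lambda$. Since $\rho\le Cr_j$, the number $A$ is large and $\ell\le\eta_0$. All the hypotheses of Lemma \ref{lem:cube} now hold at $y$, which is a contradiction.

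\emph{Step 2: a recursion for $g_j$.} Let $i=j+l<J$ and $R'\in[Ar_i/2,Ar_i]$. The convex function
\[
h(\cdot,R')-h(x,R')+|\cdot-x|^2/4R'^2
\]
vanishes at $x$. By Step 1 and \eqref{cvx}, it is at most $C(g_i+e_i)/A$ on the normal translate of $\Delta_{c_i}$ through $x$. This translate contains a disc of radius $r_i$ about $x$. Hence
\[
A\,|h(x+v,R')-h(x,R')|\le C(g_i+e_i)|v|/r_i\qquad(v\parallel L_{c_i},\ |v|\le r_i).
\]
The angle between $L_{c_{\iota-1}}$ and $L_{c_\iota}$ is at most $C\beta_\iota$. So for $y\in X_j$, the component of $y-x$ normal to $L_{c_i}$ has length at most $Cr_j\sum_{\iota=j}^i\beta_\iota$. We use the Lipschitz bound in \eqref{cvx} for this component, and then apply \eqref{win} at both $x$ and $y$. This gives
\[
g_j\le Clq^{-l}\sum_{\iota=j}^{j+l}(g_\iota+e_\iota)+Cle_j,
\]
with $C$ independent of $l$. Fix $l$ so that $Cl(l+1)q^{-l/2}\le1/2$. Multiply by $q^{-j/2}$ and take the maximum over $j<J$, using $g_j\le C$ for $j\ge J-l$. By \eqref{ej},
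\[
\max_{j<J}q^{-j/2}g_j\le C/A+Cq^{-J/2}\le C/A.
\]
Thus $g_0+\beta_0\le C/A$. This finishes the proof unless $A=A_*$.

\emph{Step 3: the case $A=A_*$.} Let $\zeta$ be the projection of $x$ to $L_{c_0}$, and assume $\zeta\ne x$. Apply Lemma \ref{lem:lin} at $x$, with $s$ comparable to $A_*^2r^2/\Lambda$, and hence to $r^2$. The centers are the vertices of $\Delta_{c_0}$ and the point $2x-\zeta$. Condition (a) holds because $\Lambda(g_0+\beta_0)/A_*\le C$. Use $n-2$ orthogonal vectors of length $r$ parallel to $L_{c_0}$, together with $\zeta-x$. These involve only the vertices, so for a suitable $s$ we can take $V=C\Lambda\Upsilon^2$.

If $V\ge\eta_1/C$, then $\beta_0^2\le C/\Lambda\le C\Upsilon^2$. Otherwise the only condition that can fail is (c) for $\zeta-x$, and then $|\zeta-x|^2\le CVs/\Lambda\le C\Upsilon^2r^2$.
\end{proof}

It remains to control the lost points. In Sect.~\ref{sec:flow} there were none near a rich center. Here they may occur, but their frequency is much smaller than $\Lambda$. From now on, constants may also depend on $\delta_1$ and $\delta$.

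\begin{lemma}\label{lem:off}
There are $\sigma_0>0$ and $p_0>1$ with the following property. Let $\sigma\le\sigma_0$, let $P$ be a plane, and let $x$ have distance $\rho_0r$ from $P$, where $\delta_1/4\le\rho_0\le7$. Suppose that each point of $P$ within $2r$ of the projection of $x$ is within $3\sigma r$ of a point $y$ with
\[
\nu(y,\delta r)\ge1/2,\qquad w(y;\delta r,r/\sigma^2)\le\sigma^2.
\]
\begin{enumerate}
\item[(i)] If $\sigma\ge\Lambda^{-1/2}$ and $\alpha=\sigma^{1/40}$, then $\hat N(x,\alpha r^2/\Lambda)\le C\alpha\Lambda$.
\item[(ii)] If $\sigma\le\Lambda^{-p_0}$, then $x\notin S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Dilate so that $r=1$, and put the origin at the projection of $x$. Write points as $Y=(Y',Y'')\in\R^2\times P$, with polar coordinates $(\rho,\vartheta)$ for $Y'$.

By \eqref{win} and \eqref{cvx}, there are $h_0$ and $\nu_0\in[\frac12,1]$ such that $h(\zeta,R)=h_0+2\nu_0\log R+O(\sigma)$ for $\zeta\in P\cap B(0,2)$ and $2\delta\le R\le100$. Let $\tau=\nu_0\Lambda$ and $\sigma_*=\max(\sigma,1/\Lambda)$. After $u$ is multiplied by a constant, this says that
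\begin{equation}\label{gauss}
\int|u|^2e^{\tau-\tau|Y-\zeta|^2/\varrho^2}dY=\varrho^{2\tau}e^{O(\sigma_*\Lambda)}\qquad(\rho_0/10\le\varrho\le10\rho_0).
\end{equation}
Put $U=\rho^{-\tau}u$. Where $|\rho-\varrho|+|Y''-\zeta|\le C\sqrt{\sigma_*}$, the weight in \eqref{gauss} is $(\varrho/\rho)^{2\tau}e^{O(\sigma_*\Lambda)}$. This gives the first of the bounds
\begin{equation}\label{U}
\int_{\{\rho_0/10<\rho<10\rho_0,\ |Y''|<1\}}|U|^2\le\Lambda^ne^{C\sigma_*\Lambda},\qquad\int_{\mathcal T}|U|^2\ge e^{-C\sigma_*\Lambda},
\end{equation}
where $\mathcal T=\{|\rho-\rho_0|+|Y''|\le C\sqrt{\sigma_*}\}$.

For the second bound, regard the integrand of \eqref{gauss} at $(\zeta,\varrho)=(0,\rho_0)$ as a probability density. Vary $\zeta$ and $\rho_0^2/\varrho^2$ by $\pm\sqrt{\sigma_*}$. This shows that the exponentials of $\pm\tau\sqrt{\sigma_*}\,(|Y|^2/\rho_0^2-1)$ and $\pm2\tau\sqrt{\sigma_*}\,Y_i''/\rho_0^2$ have mean at most $e^{C\sigma_*\Lambda}$. By Chebyshev's inequality, $\mathcal T$ has probability at least $1/2$.

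(i) We use a Carleman estimate, obtained by the usual commutator calculation \cite{Ho}. Let $\mathcal G\ge0$ be the Green function of the annulus $\{\rho_0/8<\rho<8\rho_0\}\subset\R^2$ with pole $x'$. For suitable constants $C_1,C_2$, the function $B_0=C_1-\rho^2-C_2\mathcal G$ is positive near the two boundary circles and is at most $-2$ for $\rho_0/2\le\rho\le2\rho_0$. Also $\Delta B_0=-4$ away from $x'$. Set
\[
B=B_0(Y')+\alpha^{-3}|Y''|^2,\qquad\psi=\log\rho+\sqrt\sigma B.
\]
We work where $Y'$ is in the annulus, $|Y'-x'|>\alpha/2$ and $|Y''|<\alpha$. There $|\nabla^jB|\le C\alpha^{-j-1}$ for $1\le j\le4$.

Let $\chi$ be a cutoff in this region. We take $\chi=1$ except near the two circles, where $|Y''|>\alpha/2$, and in $\mathcal D=\{|Y'-x'|<\alpha,\ |Y''|<\alpha\}$. In the first two of these sets $B\ge0$. Put
\[
W=e^{-\tau\psi}\chi u,\qquad\mathsf AW=2\tau\nabla\psi\cdot\nabla W+\tau W\Delta\psi.
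\]
Then
\[
\Delta W+\tau^2|\nabla\psi|^2W+\mathsf AW=F,\qquad F=e^{-\tau\psi}(2\nabla\chi\cdot\nabla u+u\Delta\chi-\chi f),
\]
in the sense of \eqref{I1} and \eqref{I2}. Let $\varphi=\nabla^2\psi(e_\vartheta,e_\vartheta)+\sqrt\sigma$. The multiplier $\mathsf AW-2\tau\varphi W$ is of the permitted form, and it gives
\begin{multline*}
\int2\tau(\varphi I-\nabla^2\psi)(\nabla W,\nabla W)-2\tau^3(\varphi I+\nabla^2\psi)(\nabla\psi,\nabla\psi)|W|^2\\
=\int(F-\mathsf AW)\cdot(\mathsf AW-2\tau\varphi W)+\tau\big(\Delta\varphi-\tfrac12\Delta^2\psi\big)|W|^2.
\end{multline*}
The right side is at most $C\int(|F|^2+\tau^2|W|^2)$.

Recall that $\nabla^2\log\rho=\rho^{-2}(e_\vartheta\otimes e_\vartheta-e_\rho\otimes e_\rho)$. The matrix $\varphi I-\nabla^2\psi$ has $\vartheta\vartheta$-entry $\sqrt\sigma$ and is at least $1/C$ on $e_\vartheta^\perp$. Its mixed entries are $O(\sqrt\sigma\alpha^{-3})$. Since $\sqrt\sigma=\alpha^{20}$, the matrix is nonnegative. Moreover,
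\[
(\varphi I+\nabla^2\psi)(\nabla\psi,\nabla\psi)=\sqrt\sigma\rho^{-2}(\Delta B_0+1)+O(\sigma\alpha^{-6})\le-\sqrt\sigma/C.
\]
As $\tau\sqrt\sigma$ is large, we obtain $\tau^2\int|W|^2\le\int|F|^2$.

The term containing $f$ is absorbed on the left. We estimate $\nabla u$ on the support of $\nabla\chi$ by Caccioppoli's inequality on balls of radius $1/\tau$. Since $B\le-1$ on $\mathcal T$ and $\sigma\Lambda\ge\sqrt\Lambda$, the first bound in \eqref{U} gives
\[
e^{2\tau\sqrt\sigma}\int_{\mathcal T\setminus\mathcal D}|U|^2\le e^{C\sigma\Lambda}+e^{\alpha\Lambda}\int_{B(x,2\alpha)}|U|^2.
\]
With the second bound in \eqref{U}, it follows that $\int_{B(x,2\alpha)}|U|^2\ge e^{-2\alpha\Lambda}$. Hence $H(x,\alpha/\Lambda)\ge\rho_0^{2\tau}e^{-C\alpha\Lambda}$. On the other hand,
\[
-\Lambda|Y-x|^2/8\alpha\le\tau-\tau|Y|^2/\rho_0^2+C\alpha\Lambda,
\]
so \eqref{gauss} gives $H(x,2\alpha/\Lambda)\le\rho_0^{2\tau}e^{C\alpha\Lambda}$. Now (i) follows from \eqref{mono}.

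(ii) Here $\sigma_*=1/\Lambda$. Write $\varsigma$ for any quantity bounded by $\Lambda^C\sqrt\sigma$. Use points $y$ from the hypothesis that lie near $0$ and near $\Lambda^{-1}e_i$, where the $e_i$ form an orthonormal basis of $P$. By \eqref{mono}, $a\le\varsigma$, and there is $s=(1+O(1/\Lambda))\rho_0^2/4\tau$ at which $\|E_y\|+|N(y,s)-\tau|\le\varsigma$ for all these points. On $\mathcal T$ their weights $G/H$ are comparable to $\rho^{-2\tau}$. Subtracting the functions $E_y$, we get
\[
\int_{\mathcal T}|\partial_\rho U|^2+|\nabla''U|^2\le\varsigma,\qquad\int_{\mathcal T}\rho^{-2\tau}|\nabla u|^2\le C\Lambda^2.
\]

Let $\omega\le1/\Lambda$, and divide $u$ by $\rho_0^\tau$. Poincar\'e's inequality in $(\rho,Y'')$ and \eqref{U} show that the integral of $|u|^2$ over $\mathcal T_\omega=\{|\rho-\rho_0|+|Y''|<\omega\}$ is at least $\omega^{n-1}\Lambda^{-C}-\varsigma$. Since $\rho u_\rho=\tau u$ up to an $L^2$ error $\varsigma$, the same holds for $|\nabla u|^2$.

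Test \eqref{I2} with $\varphi\,\partial_\vartheta$, where $\varphi$ is now any smooth function supported in $\mathcal T_{2\omega}$. Up to errors $\varsigma\|\varphi\|_{C^1}$, we have
\[
\int(\rho^{-2}|u_\vartheta|^2-|u_\rho|^2)\varphi_\vartheta+2u_\rho\cdot u_\vartheta\,\varphi_\rho=0
\]
and
\[
\int2u_\rho\cdot u_\vartheta\,\varphi_\rho=\int\frac\tau\rho\,\partial_\vartheta|u|^2\varphi_\rho=\int\frac\tau\rho\,\partial_\rho|u|^2\varphi_\vartheta=\int2|u_\rho|^2\varphi_\vartheta.
\]
Thus $|\int|\nabla u|^2\varphi_\vartheta|\le\varsigma\|\varphi\|_{C^1}$. Take $\varphi$ to be a cutoff in $(\rho,Y'')$ times a periodic function of $\vartheta$, whose derivative is a bump of width $\omega$ at the angle of $x$ minus its mean. This gives
\[
\int_{B(x,C\omega)}|\nabla u|^2\ge\omega^n\Lambda^{-C}-\varsigma/\omega.
\]

By \eqref{gauss}, $H(x,\Lambda^{-2})\le\Lambda^C$. If $x\in S$, then \eqref{mono} gives
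\[
\omega^{-n}\int_{B(x,C\omega)}|\nabla u|^2\le C\Lambda\omega^{-2}H(x,\omega^2)\le\Lambda^C\omega^{2\kappa}.
\]
The two bounds contradict each other if $\omega$ is a large negative power of $\Lambda$ and $p_0$ is then chosen large.
\end{proof}

\begin{theorem}\label{thm:poly}
There is $p=p(n)$ with the following property. Let $u$ be a stationary partition of $\Omega$ with any number of components, and let $\lambda_j\le M$ for all $j$, where $M\ge2$. For every compact $K\subset\Omega$ and $0<r<1$,
\[
|\{x:\dist(x,S\cap K)<r\}|\le C(\Omega,K)\,M^pr^2.
\]
In particular, $\mathcal H^{n-2}(S\cap K)\le C(\Omega,K)M^p$.
\end{theorem}
\begin{proof}
Let $\mathcal C(\Lambda)$ be the supremum of $(\eps/r)^k\#X$ over all $\eps$-separated sets $X\subset S$ that lie in a ball of level $\Lambda$ and radius $r\ge\eps$. Put $\mathcal C(\Lambda)=0$ for $\Lambda<1$. We show that
\begin{equation}\label{goal}
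\mathcal C(\Lambda)\le\mathcal C_0\Lambda^p.
\end{equation}
Apply Lemma \ref{lem:bound} to a compact neighborhood of $K$. It shows that $K$ is covered by balls whose number, level and inverse radius are bounded by a constant times a power of $M$. So \eqref{goal} implies the theorem, with a larger $p$.

By Lemma \ref{lem:count} in setting (II), there is $\mathcal C_0\ge1$ such that \eqref{goal} holds for $\Lambda\le\Lambda_1$ and all $p\ge0$. Let $\Lambda>\Lambda_1$, and assume \eqref{goal} for all levels up to $\Lambda'=(1-\delta/2)\Lambda$. Suppose it fails for $\Lambda$. Normalize $X$ as in \eqref{extremal}, so that $\mathcal M>\mathcal C_0\Lambda^p$.

If $\nu(x,\delta r)<1-\delta$, then $B(x,\delta^5r)$ has level $\Lambda'$ by \eqref{cont}. So \eqref{mu} holds with $\eta=C(1-\delta/2)^p$. Lemmas \ref{lem:flat} and \ref{lem:J} give (F) and (J). We will show that (L) holds when $p$ is large, independently of $\Lambda$. This contradicts Lemma \ref{lem:stop}, since $\eps>0$.

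We may take $\sigma_0$ to be a small power of $1/q$. For $\sigma=\sigma_0q^{-i}$, $i\ge0$, call $c\in\mathcal N_r$ \emph{$\sigma$-regular} if:
\begin{enumerate}
\item[(1)] $r\le\sigma^{20}$;
\item[(2)] no $c'\in\mathcal N_{r'}\cap B(c,30r)$ with $\sigma r\le r'\le r$ is deficient;
\item[(3)] the integral of $w(\cdot\,;\delta r,\sigma^{-20}r)$ over the points of $B(c,40r)$ tight at $r$ is at most $\sigma^{20+n}r^k$.
\end{enumerate}
At each scale, $\#\mathcal N_r\,r^k\le C$. Using this for (1), \eqref{carl} for (2), and the monotonicity of $\nu$ for (3), we get
\begin{equation}\label{irr}
\sum_r\#\{c\in\mathcal N_r:c\text{ is not $\sigma$-regular}\}\,r^k\le C\sigma^{-21-n}.
\end{equation}

Let $c$ be $\sigma$-regular. Let $Y$ be the set of points in (3) at which the integrand is at most $\sigma^{20}$. By Lemma \ref{lem:flat}, $Y$ lies within $\sigma^2r$ of a plane $P$. The other points in (3) have mass at most $\sigma^2(\sigma r)^k$. So for each $c'$ as in (2), the points of $Y\cap B(c',r')$ tight at $r'$ have mass at least $\theta r'^k/4$. By the spanning property, $P\cap B(c',20r')$ lies within $\delta_1r'/4$ of $\Pi_{c'}$, and the same holds with the two planes exchanged.

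Descending through the scales and using (2), we find that each point of $P\cap B(c,10r)$ is within $r'$ of $Y_{r'}$, for $\sigma r\le r'<r$. It is therefore within $3\sigma r$ of $Y$. Also $\sigma r\ge\eps/\delta^5$, because $Y_{\sigma r}$ is not empty.

Thus Lemma \ref{lem:off} applies near every $x\in B(c,5r)$ with $\dist_r(x,L_c)>\delta_1$. It applies with $\sigma$, and with any larger value up to $\sigma_0$. If $\sigma\le\Lambda^{-p_0}$, no such $x$ lies in $S$. Otherwise, let
\[
\alpha=\max(\sigma,\Lambda^{-1/2})^{1/40}\le\sigma^{1/80p_0}.
\]
By part (i), $B(x,\delta^2\alpha r)$ has level $C\alpha\Lambda$. By the choice of $\sigma_0$ and $\Lambda_1$, we may assume $C\alpha\le\sqrt\alpha\le1/2$. The induction hypothesis then shows that the points lost on account of $c$ have mass at most
\[
C\alpha^{-n}(\alpha r)^k\,\mathcal C_0(\sqrt\alpha\Lambda)^p/\mathcal M\le C\alpha^{p/2-2}r^k.
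\]

For each $c$, use the least $\sigma$ for which it is $\sigma$-regular, and apply \eqref{irr} with $\sigma/q$. If there is no such $\sigma$, use that lost points are not tight, and apply \eqref{irr} with $\sigma_0$. The total lost mass is at most
\[
C\sigma_0^{-21-n}\eta+C\sum_{\sigma\le\sigma_0}\sigma^{-21-n+(p/2-2)/80p_0}.
\]
This tends to zero as $p\to\infty$, uniformly in $\Lambda$. So (L) holds for a suitable $p=p(n)$, and \eqref{goal} follows.
\end{proof}

For a solution of (P), comparison with $m$ equal cubes gives $M\le C(\Omega)m^{1+2/n}$. Theorem \ref{thm:poly} therefore bounds $\mathcal H^{n-2}(S\cap K)$ by a constant times a power of $m$.

\end{document}
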